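\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dG}{d\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Divergence of the Brueckner--Goldstone series]{The divergence of the Brueckner--Goldstone series for 3D insulators: the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Fermi system with a pair interaction of strength $\alpha$, the linked-cluster theorem of Brueckner and Goldstone expands the ground state energy density as
\[
e(\alpha)\sim e_0+e_1\alpha+e_2\alpha^2+\cdots .
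\]
Dyson and Baker argued that such a series must diverge, because the system collapses when $\alpha<0$. We consider fermions in a smooth periodic potential on $\mathbb R^d$, $d\ge3$, with the Fermi level in a spectral gap and a smooth superstable interaction of finite range. We prove that, in the thermodynamic limit, the series has radius of convergence zero for every such system. In three dimensions, $\limsup_n\log|e_n|/(n\log n)$ lies between $1/13$ and $1$. Metals and the unscreened Coulomb interaction are not covered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the 1950s, Brueckner \cite{Br} and Goldstone \cite{Go} found that the Rayleigh--Schr\"odinger series of a large Fermi system is extensive order by order. Their linked-cluster expansion of the ground state energy density,
\begin{equation}\label{series}
e(\alpha)\sim\sum_{n\ge0}e_n\alpha^n,
\end{equation}
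became a basic tool in nuclear physics and in the theory of solids. A few years earlier, Dyson \cite{Dy} had objected to expansions of this kind in quantum electrodynamics. A convergent series would also describe $\alpha<0$, where like particles attract and the system collapses. Baker \cite{Ba} developed the objection for the many-fermion series \eqref{series}. Semiclassical calculations \cite{Pa,BP} then predicted that the Pauli principle weakens the divergence without removing it:
\begin{equation}\label{prediction}
|e_n|\approx (n!)^{\theta}\qquad\text{for some }0<\theta<1.
\end{equation}

The collapse argument is not a proof, since a convergent series might describe a metastable state for $\alpha<0$. For bosonic fields, divergence was proved by Jaffe \cite{Ja} and by de Calan and Rivasseau \cite{CR}, through the signs of Feynman graphs. Isakov \cite{Is} proved a related statement at the first-order transition of the Ising model. For fermions the graphs have both signs, and the cancellations can be strong enough to produce convergence. Indeed, \eqref{series} converges for gapped lattice fermions with short-range interactions \cite{GMP,DS}.

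For continuum fermions, \eqref{prediction} has remained a prediction. Asymptotics of this type underlie the resummation of diagrammatic Monte Carlo data \cite{ROVW}. Divergence caused by pairing is conjectured and tested in \cite{MR}, and the status of Dyson's original claim is discussed in the recent paper \cite{ZV}. We know of no proof in the literature that \eqref{series} diverges for a three-dimensional Fermi system in the thermodynamic limit.

In this paper, we prove the divergence for \textbf{continuum band insulators}. In this setting the free system has a gap, every graph is finite, and there is no Cooper instability, so the collapse mechanism is tested on its own.

Let $d\ge3$ and let $q\ge1$ be the number of spin states. On $L^2(\mathbb R^d;\mathbb C^q)$ consider $h=-\Delta+W$, where the Fermi level has been absorbed into $W$. We make two assumptions.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
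\item $W$ is real, smooth and $\mathbb Z^d$-periodic. The spectrum of $h$ meets $(-\infty,0)$ and avoids $(-g,g)$ for some $g>0$.
\item The pair potential $v\in C_c^\infty(\mathbb R^d)$ is real, even and superstable \cite{Ru}. That is, there are $A_1,A_2>0$ such that
\begin{equation}\label{super}
\sum_{1\le i<j\le n}v(x_i-x_j)\ge A_1\sum_{z\in\mathbb Z^d}\#\{i:x_i\in z+[0,1)^d\}^2-A_2n
\end{equation}
for every finite configuration.
\end{enumerate}
For instance, (A2) holds for every even $v\in C_c^\infty$ with $v\ge0$ and $v(0)>0$. We also allow the perturbation to contain a real, smooth, periodic one-body potential $w$, which may be zero.

For large $L\in\mathbb N$, let $\Lambda_L=\mathbb R^d/L\mathbb Z^d$. On this torus $h$ has $n_0L^d$ negative eigenvalues, where $n_0\ge1$ is the number of filled bands counted with spin. On $\mathcal H=\bigwedge^{n_0L^d}L^2(\Lambda_L;\mathbb C^q)$ we set
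\begin{equation}\label{Ham}
H(\alpha)=H_0+\alpha V,\qquad
V=\sum_{i<j}v(x_i-x_j)+\sum_iw(x_i),
\end{equation}
where $v$ is periodized and $H_0$ is $\sum_ih_i$ minus its lowest eigenvalue. With this normalization $e_0=0$. The ground state $\Omega$ of $H_0$ is simple and $V$ is bounded on $\mathcal H$. Hence $H(\alpha)$ has an eigenvalue $\sum_{n\ge1}E_n(L)\alpha^n$ which is analytic near $\alpha=0$. The Brueckner--Goldstone coefficients are
\begin{equation}\label{en}
e_n=\lim_{L\to\infty}L^{-d}E_n(L).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$ and assume (A1) and (A2). Then the limits \eqref{en} exist, and
\begin{equation}\label{mainbound}
\theta_d\coloneqq\frac{3d-8}{3d+4}\le\limsup_{n\to\infty}\frac{\log|e_n|}{n\log n}\le1.
\end{equation}
In particular, $\sum_ne_n\alpha^n$ diverges for every complex $\alpha\ne0$. For $d=3$ we have $\theta_3=1/13$.
\end{theorem}

\begin{remark}
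The theorem holds for every admissible $W$, $v$ and $w$, with no smallness or genericity assumption. A suitable choice of $w$ gives the expansion about a Hartree reference state, or about any gapped reference state with a smooth local potential. Comparison with \cite{GMP,DS} shows that convergence in tight-binding models is a consequence of keeping finitely many orbitals per cell.
\end{remark}

\begin{remark}
We do not claim that $\theta_d$ is optimal. It equals $3/p-2$, where $p=1+\frac4{3d}$ is the exponent in Proposition \ref{crowd}, and the number $4/3$ comes from quantitative unique continuation. If that proposition held with $p=1+\frac1d$, the same proof would give $(d-2)/(d+1)$.
\end{remark}

\begin{remark}
The gap and the finite range of $v$ make the convergence in \eqref{en} exponentially fast, and the proof depends on this. It does not treat the homogeneous Fermi gas, the unscreened Coulomb potential, or quantum electrodynamics.
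\end{remark}

\subsection{Organization of the Paper}

We first outline the argument. Suppose that the $e_n$ grow more slowly than \eqref{mainbound} allows. Fix a large \emph{order} $N$, and put
\[
L=N^2,\qquad r=N^{-\theta},\qquad 0<\theta<\theta_d .
\]
On this torus $L^{-d}E_n(L)$ is extremely close to $e_n$ for all $n\le2N$.

The first task is to pass from the energy to the state. The Hylleraas--Wigner identity \cite{HBE} expresses the energy norm of the $n$-th order eigenvector through the energy coefficients up to order $2n$ and the lower order eigenvectors. Its positivity replaces any analysis of the signs of graphs. Applied directly, however, it loses powers of the volume at each order.

We therefore renormalize $H(\alpha)$ by a local Schrieffer--Wolff transformation, in the spirit of \cite{DFFR,BDL}. A fixed number of steps suffices, since the volume is only polynomial in $N$. We build the transformation as a circuit of small depth. This keeps the transformed Hamiltonian analytic on a disc much larger than $|\alpha|\le r$. The result is a bounded approximate eigenvector, analytic for $|\alpha|\le r/2$ and accurate up to an error $2^{-N}N^C$.

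The second task is to show that no such eigenvector exists. Consider the event that $M$ particles lie in a unit ball. When $\re\alpha\ge r/4$ the interaction is repulsive, and an Agmon estimate \cite{Ag} bounds the amplitude of this event by $\exp(-c\sqrt r\,M^{3/2})$. Subharmonicity carries the bound to $\alpha=0$. In the free state, on the other hand, the amplitude is at least
\[
\exp\big(-CM^{1+\frac4{3d}}\log M\big).
\]
Since $1+\frac4{3d}<\frac32$ for $d\ge3$, the two bounds are incompatible. The idea of testing analytic continuation against the probability of a rare droplet goes back to Lanford and Ruelle \cite{LR}.

Section \ref{fock} fixes the notation. Section \ref{apriori} proves a coercivity estimate and controls the limit \eqref{en}. Section \ref{props} states the two main propositions, and Section \ref{proof} deduces Theorem \ref{main} from them. The propositions are proved in Sections \ref{renorm} and \ref{sea}.

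Constants $C,c>0$ may depend on the model and on fixed parameters, but never on $N$, $L$ or $M$.

\section{Fock Space for Fermions in a Crystal}\label{fock}

\subsection{The Fermi Projection}

On $\mathbb R^d$ or on $\Lambda_L$, define
\[
P=\mathbf 1(h<0),\quad Q=1-P,\quad G_+(t)=Qe^{-th},\quad G_-(t)=Pe^{th}\qquad(t\ge0).
\]
Fix $0\le\chi\in C_c^\infty(\mathbb R^d)$ whose translates $\chi_z=\chi(\cdot-z)$, $z\in\mathbb Z^d$, form a partition of unity. On the torus, $|x-y|$ denotes the periodic distance. Integrals over $x$ include a sum over spin where appropriate.

\begin{lemma}\label{CT}
There is $c_*>0$ such that, for all integers $k\ge0$ and all $t\ge0$,
\[
\|\chi_zG_+(t)\chi_{z'}\|_{H^k\to H^k}+\|\chi_zG_-(t)\chi_{z'}\|_{H^{-k}\to H^k}
\le C_ke^{-c_*(t+|z-z'|)} .
\]
The kernels on $\Lambda_L$ are the periodizations of those on $\mathbb R^d$, and they obey the same bound uniformly in $L$.
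\end{lemma}

This is the Combes--Thomas estimate \cite{CT}; Appendix \ref{app} recalls the proof. Taking $k$ large shows that $\chi_zG_-(t)\chi_{z'}$ obeys the same bound in trace norm. It also shows that $p_x=P(\cdot,x)$ is smooth, with
\begin{equation}\label{kernel}
|\partial^\beta p_x(y)|\le C_\beta e^{-c_*|x-y|}.
\end{equation}

\subsection{Creation and Annihilation Operators}

We regard $\mathcal H$ as a subspace of the fermionic Fock space. The usual operators $a(f)$ and $a^*(f)$ have norm $\|f\|_2$, and we write $a^\#$ for either of them. The second quantization $\dG$ satisfies
\[
\dG(|f\rangle\langle f'|)=a^*(f)a(f'),\qquad
\|\dG(A)\|\le\|A\|_1,\qquad [\dG(A),a^*(f)]=a^*(Af).
\]
The operators $a(Qf)$ and $a^*(Pf)$ annihilate $\Omega$. We call them \emph{annihilators}, and we call their adjoints \emph{creators}. The corresponding fields are
\[
b_x=a(Q\delta_x),\qquad \tilde b_x=a^*(P\delta_x).
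\]

\subsection{Particle Number Operators}

The number of excitations is
\[
\cN=\int_{\Lambda_L}\big(b_x^*b_x+\tilde b_x^*\tilde b_x\big)\,dx .
\]
Its kernel is spanned by $\Omega$, and on $\mathcal H$ we have
\begin{equation}\label{gap}
H_0\ge g\cN,\qquad \cN\le2n_0L^d .
\end{equation}
Let $B_j$ be the closed ball of radius $j$ about the origin. We write $\mathfrak n_j=\dG(\mathbf 1_{B_j})$ for the number of physical particles in $B_j$, $j=1,2$.

\section{Second Quantization and A-Priori Estimates}\label{apriori}

Choose $\tilde\chi\in C_c^\infty$ with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ on $\supp\chi+\supp v$. Put
\[
f_{z,p}(x)=\chi(x-z)e^{ip\cdot(x-z)},\qquad
\tilde f_{z,p}(x)=\tilde\chi(x-z)e^{-ip\cdot(x-z)},
\]
and $d\mu(p)=(2\pi)^{-d}\hat v(p)\,dp$. All moments of $|\mu|$ are finite, and $v(x-y)=\sum_z\int f_{z,p}(x)\tilde f_{z,p}(y)\,d\mu(p)$. Dropping the subscripts, we have
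\begin{equation}\label{V}
V=\frac12\sum_z\int\big(\dG(f)\dG(\tilde f)-\dG(f\tilde f)\big)\,d\mu+\sum_z\dG(\chi_zw).
\end{equation}
The interaction among the excited particles is
\begin{equation}\label{V4}
\begin{aligned}
V_4&=\frac12\iint v(x-y)\,b_x^*b_y^*b_yb_x\,dx\,dy\\
&=\frac12\sum_z\int\big(\dG(QfQ)\dG(Q\tilde fQ)-\dG(QfQ\tilde fQ)\big)\,d\mu .
\end{aligned}
\end{equation}
It annihilates $\Omega$, and its norm on $\mathcal H$ is at most $CL^{2d}$.

\begin{lemma}\label{coercive}
We have $V_4\ge c\,\mathfrak n_2^2-C(\cN+1)$.
\end{lemma}

\begin{proof}
Applying \eqref{super} to periodic extensions of a configuration shows that it also holds on $\Lambda_L$. On $n$ particles, the pair interaction is therefore at least $c\,\mathfrak n_2^2-Cn$.

The operator $V_4$ is the compression of the pair interaction to the Fock space over $\operatorname{Ran}Q$. The compression of a square dominates the square of the compression, so
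\[
V_4\ge c\,\dG(Q\mathbf 1_{B_2}Q)^2-C\cN .
\]
Finally, $\mathfrak n_2-\dG(Q\mathbf 1_{B_2}Q)$ has norm at most $2\|\mathbf 1_{B_2}P\|_1\le C$, by Lemma \ref{CT}.
\end{proof}

\begin{lemma}\label{limit}
The limits \eqref{en} exist. For all $n\ge1$ and all $L\ge L_0$, with $L_0$ independent of $n$,
\[
|e_n|\le C^nn!,\qquad |L^{-d}E_n(L)-e_n|\le C^nn!\,e^{-cL}.
\]
\end{lemma}

\begin{proof}
The linked-cluster formula \cite{Go} reads
\[
E_n(L)=\frac{(-1)^{n-1}}{n!}\int_{\mathbb R^{n-1}}
\langle \mathbb T\,V(0);V(t_2);\dots;V(t_n)\rangle_\Omega\,dt_2\cdots dt_n .
\]
The integrand is the time-ordered connected expectation in imaginary time. Insert \eqref{V} and apply Wick's theorem. This gives at most $C^n(2n)!$ connected graphs, each with $n$ vertices $(z_i,t_i,p_i)$ and at most $2n$ fermion lines.

Each fermion loop is a trace of propagators and of multipliers supported near the $z_i$. A line running forward in time carries $G_+$. A line running backward, or between equal times, carries $G_-$. Every loop thus contains a factor $G_-$, which we estimate in trace norm. The other factors are estimated in operator norm.

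Write each torus propagator as a sum over images. After removing the factor $L^d$ due to translations, a term is specified by displacements $u_e\in\mathbb Z^d$ on the lines $e$. Their sum around every cycle of the graph lies in $L\mathbb Z^d$. By Lemma \ref{CT}, the term integrated over the $p_i$ is bounded by
\[
C^n\prod_ee^{-c_*(|t_e|+|u_e|)},
\]
where $t_e$ is the time difference along $e$. The time integrals along a spanning tree cost $C^n$, and so does the unrestricted sum over the $u_e$.

The terms whose cycle sums all vanish are exactly those of the graph on $\mathbb R^d$, and they define $e_n$. Every other term has $\sum_e|u_e|\ge L$, so these terms add up to at most $C^ne^{-c_*L/2}$ per graph. Since $(2n)!/n!\le4^nn!$, both bounds follow.
\end{proof}

\section{Renormalized Hamiltonian and Main Propositions}\label{props}

From now on $N$ is a large integer, and
\[
L=N^2,\qquad \ell=\log N .
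\]

\subsection{Local Renormalization}

The first proposition removes the coupling between $\Omega$ and the excited states up to any fixed order $m$. Its second part undoes the transformation near the origin.

\begin{proposition}\label{dress}
Fix $m\in\mathbb N$. For large $N$ there are a number $1\le D\le\ell^C$ and entire families $U(\alpha)$, $Y(\alpha)$ of bounded invertible operators on $\mathcal H$ with the following properties. They and their inverses preserve the domain of $H_0$, and $U(0)=Y(0)=1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $|\alpha|<1/D$,
\begin{equation}\label{Htilde}
\tilde H(\alpha)\coloneqq U^{-1}H(\alpha)U=H_0+\alpha V_4+\sum_{j\ge1}\alpha^j(\kappa_j+K_j+\cR_j).
\end{equation}
Here $\kappa_j\in\mathbb R$, the operators $K_j$ and $\cR_j$ are bounded and symmetric, and
\begin{gather}
|\langle\phi,K_j\psi\rangle|\le D^j\|\cN^{1/2}\phi\|\,\|\cN^{1/2}\psi\|,\label{Kbound}\\
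|\kappa_j|+\|\cR_j\|\le L^dD^j,\qquad \|\cR_j\|\le e^{-c\ell^2}\ \text{ if }j\le m.\label{Rbound}
\end{gather}
\item Let $|\alpha|\le1/(2D)$ and $H'(\alpha)=Y\tilde H(\alpha)Y^{-1}$. Then $\|Y\|\le2$ and
\begin{equation}\label{Hprime}
|\langle\psi,(H'-\tilde H)\psi\rangle|\le2D|\alpha|\,\langle\psi,(\cN+1)\psi\rangle .
\end{equation}
Moreover, $H'-H_0$ is bounded and commutes with $\dG(\zeta)$ for every smooth function $\zeta$ supported in $B_2$.
\end{enumerate}
\end{proposition}

Proposition \ref{dress} is proved in Section \ref{renorm}.

\subsection{Overcrowding in the Free State}

Let $\Pi_M=\mathbf 1(\mathfrak n_1\ge M)$.

\begin{proposition}\label{crowd}
For large $N$ and all integers $2\le M\le N$,
\[
\|\Pi_M\Omega\|\ge\exp\big(-CM^{1+\frac4{3d}}\log M\big).
\]
\end{proposition}

Proposition \ref{crowd} is proved in Section \ref{sea}.

\section{Proof of the Main Theorem}\label{proof}

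Lemma \ref{limit} gives the existence of the $e_n$ and the upper bound in \eqref{mainbound}. Suppose that the lower bound fails. Then there are $0<\theta'<\theta<\theta_d$ such that
\begin{equation}\label{hyp}
|e_n|\le C^nn^{\theta'n}\qquad(n\ge1).
\end{equation}
Fix $m$ with $(\theta-\theta')m/2\ge2d+3$, and apply Proposition \ref{dress}. Put $r=N^{-\theta}$, so that $Dr\to0$ as $N\to\infty$. Throughout this section we assume \eqref{hyp} and take $N$ large.

\subsection{On the Ground State Vector}

\begin{lemma}\label{vector}
We have $\sum_jr^j\|\cR_j\|\le N^{-2}$. There are a polynomial $\Psi(\alpha)$ with values in the domain of $H_0$ and a scalar function $\mathcal E(\alpha)$ such that $\Psi(0)=\Omega$ and, for $|\alpha|\le r/2$,
\[
\|\Psi\|\le2,\qquad \|(\tilde H-\mathcal E)\Psi\|\le N^C2^{-N},\qquad
\Big|\mathcal E-\sum_{j\ge1}\kappa_j\alpha^j\Big|\le N^{-2}.
\]
\end{lemma}

\begin{proof}
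Write $\alpha=rt$ and $\lambda_j=r^j(E_j(L)-\kappa_j)$. The operators $\tilde H$ and $H$ are similar. Hence, for small $t$,
\[
A(t)=\tilde H(rt)-\sum_{j\ge1}E_j(L)(rt)^j=H_0+\sum_{j\ge1}t^jA_j
\]
has an analytic null vector $\psi(t)=\sum_nt^n\psi_n$, with $\psi_0=\Omega$ and $\psi_n\perp\Omega$ for $n\ge1$. The coefficients
\begin{equation}\label{Aj}
A_j=\delta_{j1}\,rV_4+r^j(K_j+\cR_j)-\lambda_j
\end{equation}
are bounded and symmetric, and
\begin{equation}\label{RS}
H_0\psi_n=-\sum_{j=1}^nA_j\psi_{n-j},\qquad
\lambda_n=\sum_{j=1}^nr^j\langle\cR_j\Omega,\psi_{n-j}\rangle .
\end{equation}
The second identity is the inner product of the first with $\Omega$, because $V_4\Omega=K_j\Omega=0$.

We first claim that
\begin{equation}\label{small}
\sum_{j\le2N}|\lambda_j|+\sum_{j\ge1}r^j\|\cR_j\|\le N^{-2}.
\end{equation}
For the finitely many $n\le m$, induction in \eqref{RS} gives $\|\psi_n\|\le N^C$. By \eqref{Rbound}, it follows that $|\lambda_n|\le N^Ce^{-c\ell^2}$ for these $n$.

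For $m<j\le2N$, Lemma \ref{limit} with $L=N^2$ and \eqref{hyp} give
\[
|E_j(L)|\le L^d\big(C^j(2N)^{\theta'j}+1\big).
\]
Together with \eqref{Rbound}, this shows that $|\lambda_j|\le CN^{2d}N^{-(\theta-\theta')j/2}$. The same bound holds for $r^j\|\cR_j\|$ for all $j>m$. Summing and using the choice of $m$ proves \eqref{small}.

Next let $\psi^{<n}(t)=\sum_{k<n}t^k\psi_k$. For small real $t$, the operator $A(t)$ is symmetric and annihilates $\psi(t)$. Therefore
\[
\langle\psi-\psi^{<n},A(\psi-\psi^{<n})\rangle=\langle\psi^{<n},A\psi^{<n}\rangle .
\]
Comparing the coefficients of $t^{2n}$ gives the Hylleraas--Wigner identity
\begin{equation}\label{wigner}
\langle\psi_n,H_0\psi_n\rangle=\sum_{k,l\le n-1}\langle\psi_k,A_{2n-k-l}\,\psi_l\rangle .
\end{equation}
Only indices $j=2n-k-l\ge2$ occur on the right, so $V_4$ is absent. Each such $j$ occurs at most $j-1$ times.

We prove by induction that $\|\psi_n\|\le1$ and $\|\cN^{1/2}\psi_n\|\le1$ for $n\le N$. This is clear for $n=0$. If it holds for all indices below $n$, then \eqref{gap}, \eqref{Kbound}, \eqref{small} and \eqref{wigner} give
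\[
g\|\cN^{1/2}\psi_n\|^2\le\sum_{j=2}^{2n}(j-1)\big((Dr)^j+r^j\|\cR_j\|+|\lambda_j|\big)
\le C(Dr)^2+\frac2N\le g .
\]
Since $\psi_n\perp\Omega$, we also have $\|\psi_n\|\le\|\cN^{1/2}\psi_n\|$. This closes the induction.

Finally, set
\[
\Psi=\sum_{n\le N}t^n\psi_n,\qquad \mathcal E=\sum_{j\ge1}\kappa_j\alpha^j+\sum_{j\le N}\lambda_jt^j .
\]
For $|t|\le1/2$, the first and third bounds of the lemma are immediate. In $(\tilde H-\mathcal E)\Psi$, all powers $t^n$ with $n\le N$ cancel. The remaining terms do not involve $H_0$. The other coefficients of $\tilde H-\mathcal E$ have norms adding up to at most $N^C$, by \eqref{gap}, \eqref{Kbound} and \eqref{small}. This gives the second bound.
\end{proof}

\subsection{Overcrowding Estimate}

\begin{lemma}\label{agmon}
Let $M=\lceil(N^2/r)^{1/3}\rceil$. Then $\|\Pi_M\Omega\|\le e^{-cN}$.
\end{lemma}

\begin{proof}
The vector $\Phi(\alpha)=Y(\alpha)\Psi(\alpha)$ is entire in $\alpha$, and $\Phi(0)=\Omega$. For $|\alpha|\le r/2$, Proposition \ref{dress} and Lemma \ref{vector} give
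\begin{equation}\label{Phi}
\|\Phi\|\le4,\qquad \|(H'-\mathcal E)\Phi\|\le\varepsilon\coloneqq N^C2^{-N}.
\end{equation}

Consider the arc $|\alpha|=r/2$, $|\arg\alpha|\le\pi/3$, on which $\re\alpha\ge r/4$. By \eqref{Htilde}, \eqref{Kbound}, \eqref{Hprime} and Lemma \ref{vector},
\[
\re(H'-\mathcal E)\ge H_0+(\re\alpha)V_4-CDr(\cN+1)-2N^{-2}
\]
as quadratic forms. Lemma \ref{coercive} and \eqref{gap} then yield a constant $c_1>0$ with
\begin{equation}\label{accretive}
\re(H'-\mathcal E)\ge c_1r\,\mathfrak n_2^2-1 .
\end{equation}

Choose a smooth function $0\le\zeta\le1$, supported in $B_2$ and equal to one on $B_1$. On configuration space define the bounded Lipschitz function
\[
F=\gamma\,\min\Big\{\sum_i\zeta(x_i),\,M\Big\}^{3/2}.
\]
Its full gradient satisfies
\[
|\nabla F|^2\le\tfrac94\gamma^2\Big(\sum_i\zeta(x_i)\Big)\sum_i|\nabla\zeta(x_i)|^2\le C\gamma^2\mathfrak n_2^2 .
\]
We take $\gamma=c\sqrt r$ with $c$ so small that $|\nabla F|^2\le\frac12c_1r\,\mathfrak n_2^2$.

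By Proposition \ref{dress}(ii), $F$ commutes with $H'-H_0$. For $\xi=e^F\Phi$, the usual identity for the Laplacian and \eqref{accretive} therefore give
\begin{align*}
\re\langle e^{2F}\Phi,(H'-\mathcal E)\Phi\rangle
&=\re\langle\xi,(H'-\mathcal E)\xi\rangle-\big\||\nabla F|\xi\big\|^2\\
&\ge\big\langle\xi,\big(\tfrac12c_1r\,\mathfrak n_2^2-1\big)\xi\big\rangle\\
&\ge\|\xi\|^2-2\big\|\mathbf 1(c_1r\,\mathfrak n_2^2<4)\,\xi\big\|^2 .
\end{align*}
On the set $c_1r\,\mathfrak n_2^2<4$ we have $F\le Cr^{-1/4}$, and everywhere $F\le\gamma M^{3/2}$. Using \eqref{Phi}, we obtain
\[
\|\xi\|^2\le32e^{2Cr^{-1/4}}+\varepsilon e^{\gamma M^{3/2}}\|\xi\|,
\qquad\text{hence}\qquad
\|\xi\|\le6e^{Cr^{-1/4}}+\varepsilon e^{\gamma M^{3/2}} .
\]
On the range of $\Pi_M$ we have $F=\gamma M^{3/2}\ge cN$. Since $r^{-1/4}\le N^{1/4}$, it follows that on the arc
\[
\|\Pi_M\Phi(\alpha)\|\le6e^{Cr^{-1/4}-\gamma M^{3/2}}+\varepsilon\le e^{-cN}.
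\]

The function $\log\|\Pi_M\Phi(\alpha)\|$ is subharmonic. It is at most $-cN$ on one third of the circle $|\alpha|=r/2$, and at most $\log4$ on the rest. The mean value inequality at $\alpha=0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The integer $M$ in Lemma \ref{agmon} satisfies $2\le M\le2N^{(2+\theta)/3}\le N$. Comparing that lemma with Proposition \ref{crowd}, we get
\[
cN\le CN^{\frac{2+\theta}3\left(1+\frac4{3d}\right)}\log N
\]
for all large $N$. The exponent on the right is less than one precisely when $\theta<\theta_d$. This is a contradiction. Hence \eqref{hyp} is false, and \eqref{mainbound} holds.
\end{proof}

\section{Construction of the Local Renormalization}\label{renorm}

This section proves Proposition \ref{dress}. Constants may depend on $m$. The letter $R$ denotes a radius with $1\le R\le\ell^C$, which we enlarge a bounded number of times.

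\subsection{Local Operators and Normal Ordering}

Put $c_0=c_*/2$. For a lattice point $z$ of the torus, define
\[
\|f\|_{z,k}=\sum_{|\beta|\le k}\big\|e^{c_0(|\cdot-z|-R)_+}\partial^\beta f\big\|_2 .
\]
These norms decrease when $R$ is enlarged. The exponent of the weight is $c_0$-Lipschitz, so Lemma \ref{CT} and the Schur test give
\begin{equation}\label{weighted}
\|G_\pm(t)f\|_{z,k}\le C_ke^{-c_*t}\|f\|_{z,k},
\end{equation}
uniformly in $R$ and $L$. At $t=0$ this includes $P$ and $Q$.

A \emph{local series} at $z$ is an expression
\[
B=\sum_{s\ge0}\int a^\#(f_1)\cdots a^\#(f_s)\,d\nu_s
\]
in which each monomial contains equally many $a$ and $a^*$. For $\tau\ge1$, its size is
\[
|B|_{k,\tau}=\sum_{s\ge0}\tau^s\int\prod_{i=1}^s\|f_i\|_{z,k}\,d|\nu_s| .
\]
Sizes always refer to a given representation. They are submultiplicative and dominate the operator norm. A \emph{local operator} at $z$ is an expression
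\[
X=B+\int\dG(u)\,B_u\,d\nu(u),
\]
where $B$ and $B_u$ are local series and the smooth functions $u$ are supported within distance $R$ of $z$. Its size is
\[
|X|_k=|B|_{k,4}+\int\|u\|_{C^k}|B_u|_{k,4}\,d|\nu| .
\]
We call $X$ \emph{tame} if its monomials have degree at most $C$ and $|X|_k\le\ell^{C_k}$ for each fixed $k$. These bounds are always uniform in $z$.

Two facts will be used repeatedly. First, the commutator with $\dG(u)$ multiplies one function at a time by $u$ or $-\bar u$. It therefore preserves tameness of local series, up to the factor $\|u\|_{C^k}$. Since $s\le2^s$, it also satisfies
\begin{equation}\label{derivation}
\big|[\dG(u),B]\big|_{0,4}\le\|u\|_\infty|B|_{0,8}.
\end{equation}
Second, $u-QuQ=uP+PuQ$, and
\[
uP=\int|up_x\rangle\langle p_x|\,dx,\qquad PuQ=\int|p_x\rangle\langle Q\bar up_x|\,dx .
\]
By \eqref{kernel} and \eqref{weighted}, the norm of $p_x$ is at most $C_ke^{c_0(|x-z|-R)_+}$. The norms of $up_x$ and $Q\bar up_x$ are at most $C_k\|u\|_{C^k}e^{-c_*(|x-z|-R)_+}$. Thus
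\begin{equation}\label{split}
\dG(u)=\dG(QuQ)+I_u,\qquad |I_u|_{k,4}\le C_kR^d\|u\|_{C^k},
\end{equation}
where $I_u$ is a quadratic local series.

Finally, put
\[
\cN_z=\int e^{-2c_0(|x-z|-R)_+}\big(b_x^*b_x+\tilde b_x^*\tilde b_x\big)\,dx .
\]
Then $\cN_z\le\cN$ and $\sum_z\cN_z\le CR^d\cN$. The next lemma is a version of the normal ordering argument for relative bounds used in \cite{DS,Ha}.

\begin{lemma}\label{normal}
Every local operator at $z$ with $|X|_0<\infty$ can be written as
\[
X=\langle\Omega,X\Omega\rangle+X^++X^-+X^0 .
\]
Here $X^+$ is a series of nonempty products of creators, $X^-$ is a series of nonempty products of annihilators, and
\begin{gather*}
|\langle\Omega,X\Omega\rangle|+\|X^+\|+\|X^-\|\le CR^d|X|_0,\\
|\langle\phi,X^0\psi\rangle|\le CR^d|X|_0\,\|\cN_z^{1/2}\phi\|\,\|\cN_z^{1/2}\psi\| .
\end{gather*}
If $X$ is tame, then so is $X^+$.
\end{lemma}

\begin{proof}
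Consider first a monomial $a^\#(f_1)\cdots a^\#(f_s)$. By Wick's theorem, it is a sum over subsets of its factors. Each term is, up to sign, the vacuum expectation of the chosen factors times the normal ordered product of the others. The expectation is bounded by the product of the corresponding $L^2$ norms. Splitting each remaining factor into a creator and an annihilator gives at most $3^s$ terms in total.

The terms containing only creators form $X^+$, and those containing only annihilators form $X^-$. Every other nonconstant term begins with a creator and ends with an annihilator. By the Cauchy--Schwarz inequality,
\[
\|a(Qf)\psi\|,\ \|a^*(Pf)\psi\|\le\|f\|_{z,0}\,\|\cN_z^{1/2}\psi\| .
\]
This proves the stated bounds for a local series $B$, with $|B|_{0,3}$ in place of $CR^d|X|_0$.

For a term $\dG(u)B$, use \eqref{split}. The product $I_uB$ is a local series, and
\[
\dG(QuQ)B=\int u(x)\,b_x^*Bb_x\,dx+\int u(x)\,b_x^*[b_x,B]\,dx .
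\]
The first integral obeys the bound required of $X^0$, with constant $\|u\|_\infty\|B\|$. In the second, each term arises by deleting one factor $a^*(f_i)$ and placing $a^*(QuQf_i)$ on the left. It is therefore a local series, and its size $|\cdot|_{0,3}$ is at most $C\|u\|_\infty|B|_{0,4}$, because $s3^s\le C4^s$.

The assertion about tameness follows from these formulas and \eqref{weighted}.
\end{proof}

The decomposition is canonical, also for sums of local operators. Indeed, $X^+\Omega=X\Omega-\langle\Omega,X\Omega\rangle\Omega$. This determines $X^+$, since $X^+$ commutes with all creators and $\Omega$ is cyclic for them. In the same way, $X^-=((X^*)^+)^*$. Consequently, if $X$ is symmetric, then so are $X^++X^-$ and $X^0$.

\subsection{Conjugation by Circuits}

A \emph{gate} of order $k$ at $z$, with $1\le k\le m$, is an operator $\exp(\alpha^kS)$. Here $S=-S^*$ is a tame local series at $z$ whose functions are all supported within distance $R$ of $z$. We call this ball the support of the gate.

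A \emph{layer} is a product of gates with disjoint supports. These gates commute, because the series $S$ are even. A \emph{circuit} is a product of at most $\ell^C$ layers, with uniform tameness bounds. A circuit is entire in $\alpha$ and unitary for real $\alpha$. It preserves $\mathcal H$. It also preserves the domain of $H_0$, since each $[H_0,S]$ is bounded.

\begin{lemma}\label{circuit}
For every circuit $U$ there is $D_0\le\ell^C$ such that, for $|\alpha|<1/D_0$,
\[
U^{-1}H(\alpha)U=H_0+\alpha V_4+\sum_z\sum_{j\ge1}\alpha^jX_{z,j}.
\]
Here $X_{z,j}$ is a local operator at $z$, for an enlarged radius $R\le\ell^C$, and $|X_{z,j}|_0\le D_0^j$. It is tame for $j\le m$, and it depends only on the gates within distance $\ell^C$ of $z$.
\end{lemma}

\begin{proof}
We begin with $V-V_4$. By \eqref{split},
\[
\dG(f)\dG(\tilde f)-\dG(QfQ)\dG(Q\tilde fQ)=\dG(f)I_{\tilde f}+I_f\,\dG(\tilde f)-I_fI_{\tilde f},
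\]
and the factor $\dG(\tilde f)$ can be commuted to the left. Moreover,
\[
\dG(f\tilde f)-\dG(QfQ\tilde fQ)=I_{f\tilde f}+\dG(QfP\tilde fQ).
\]
The last term is a quadratic local series, by the same expansion of $P$ that gave \eqref{split}. Since all moments of $|\mu|$ are finite, \eqref{V} and \eqref{V4} show that $V-V_4$ is a sum over $z$ of tame local operators.

Now write $U$ as an ordered product of gates. For a gate $\mathsf G=\exp(\alpha^kS)$, let $U_{>\mathsf G}$ be the product of the gates to its right. Telescoping gives
\begin{equation}\label{telescope}
U^{-1}HU-H=\sum_{\mathsf G}\alpha^k\int_0^1U_{>\mathsf G}^{-1}\,e^{-s\alpha^kS}\,[H_0+\alpha V,S]\,e^{s\alpha^kS}\,U_{>\mathsf G}\,ds .
\end{equation}
Let $\mathsf G$ be a gate at $z$. The commutator $[H_0,S]$ applies $\pm h$ to one function at a time. It is thus a tame local series with the same support as $S$.

In $[V,S]$, only the terms of \eqref{V} near $z$ contribute. Each commutator contains at most one undifferentiated factor $\dG(u)$, which we move to the left. Hence $[V,S]$ is a tame local operator, and all its functions are supported within distance $R+C$ of $z$.

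Conjugation by a layer enlarges the support by at most $2R$, and gates which do not meet the current support cancel. The conjugation in \eqref{telescope} therefore reduces to conjugation by a product $Z(\alpha)=\sum_j\alpha^jZ_j$ of at most $\ell^C$ gates, all within distance $\ell^C$ of $z$. Enlarge $R$ so that the ball contains their supports. For a sufficiently small $r_0\ge\ell^{-C}$, submultiplicativity gives
\begin{equation}\label{Zbound}
\sum_{j\ge0}r_0^j|Z_j|_{0,8}\le\exp(r_0\ell^C)\le2,
\end{equation}
and the same holds for $Z^{-1}$.

A local series $B$ is transformed into the local series $Z^{-1}BZ$. For the remaining terms, use
\[
Z^{-1}\dG(u)BZ=\dG(u)\,Z^{-1}BZ-[\dG(u),Z^{-1}]\,BZ
\]
together with \eqref{derivation}. There are at most $\ell^C$ gates at each $z$. After collecting powers of $\alpha$, we obtain $\sum_jr_0^j|X_{z,j}|_0\le\ell^C$, which is the required bound for a suitable $D_0$.

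For $j\le m$, only $\ell^C$ products of boundedly many tame factors occur, so $X_{z,j}$ is tame. The assertion about locality is clear from the construction.
\end{proof}

\subsection{Proof of Proposition \ref{dress}}

\begin{proof}[Proof of (i)]
For any circuit, apply Lemmas \ref{circuit} and \ref{normal} and set
\[
\kappa_j=\sum_z\langle\Omega,X_{z,j}\Omega\rangle,\qquad
K_j=\sum_zX_{z,j}^0,\qquad \cR_j=\sum_z(X_{z,j}^++X_{z,j}^-).
\]
The circuit is unitary for real $\alpha$, so $\kappa_j$ is real and $K_j,\cR_j$ are symmetric. The bound \eqref{Kbound} follows from the Cauchy--Schwarz inequality in $z$ and $\sum_z\cN_z\le CR^d\cN$. The first bound in \eqref{Rbound} is immediate. Both hold with some $D\le\ell^C$. It remains to choose the circuit so that $\cR_1,\dots,\cR_m$ are small.

Start with $U_0=1$, and suppose that $U_{k-1}$ has been constructed. Let $X_{z,k}$ be its coefficients of order $k$ from Lemma \ref{circuit}. The series $X_{z,k}^+$ is tame. Define $X_{z,k}^+(t)$ by the following replacements in each of its monomials:
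\[
a^*(Qf)\mapsto a^*(G_+(t)f),\qquad a(Pf)\mapsto a(G_-(t)f).
\]
Then $\partial_tX^+_{z,k}(t)=-[H_0,X_{z,k}^+(t)]$. By \eqref{weighted}, the series
\[
\tilde T_z=-\int_0^\infty X_{z,k}^+(t)\,dt
\]
is tame, and it satisfies $[H_0,\tilde T_z]=-X_{z,k}^+$.

Multiply every function in $\tilde T_z$ by a smooth cutoff with uniformly bounded derivatives. Choose the cutoff equal to one within distance $R+\ell^2$ of $z$, and supported within distance $R'=R+\ell^2+1$. Call the result $T_z$.

The part removed from a function $f$ is supported where the old weight exceeds $e^{c_0\ell^2}$. Its norm with radius $R'$ is therefore at most $C_je^{-c_0\ell^2}\|f\|_{z,j}$, for each number $j$ of derivatives. Replacing $R$ by $R'$, we see that $S_z=T_z-T_z^*$ defines a gate of order $k$. Moreover,
\begin{equation}\label{homological}
[H_0,S_z]=-X_{z,k}^+-(X_{z,k}^+)^*+J_z,\qquad |J_z|_0\le\ell^Ce^{-c_0\ell^2},
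\end{equation}
where $J_z$ is a local series.

A greedy coloring divides the lattice points into at most $CR^d$ classes, within each of which the gates $\exp(\alpha^kS_z)$ have disjoint supports. Each class gives a layer. Let $U_k$ be $U_{k-1}$ multiplied on the right by these layers.

The coefficients of order less than $k$ in the transformed Hamiltonian are unchanged. The coefficient of order $k$ changes by $\sum_z[H_0,S_z]$. By \eqref{homological} and the uniqueness of normal ordering, the new remainder is $\cR_k=\sum_z(J_z^++J_z^-)$. Its norm is at most
\[
L^d\ell^Ce^{-c_0\ell^2}\le e^{-c\ell^2}.
\]
The circuit $U=U_m$ has all the properties in (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let $U'$ be obtained from $U$ by deleting every gate whose support meets $B_2$. Put $Y=(U')^{-1}U$, so that $H'=(U')^{-1}HU'$.

Cancel the gates in $Y$ layer by layer, starting from the middle of the product. Only gates within distance $\ell^C$ of the origin survive, and there are at most $\ell^C$ of them. As in \eqref{Zbound}, we get $\|Y\|\le2$ for $|\alpha|\le1/D$, after enlarging $D$.

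Apply Lemma \ref{circuit} to $U$ and to $U'$. The two families of coefficients agree unless $|z|\le\ell^C$. For the remaining $z$, Lemma \ref{normal} and $\cN_z\le\cN$ give, after another enlargement of $D$,
\[
|\langle\psi,(H'-\tilde H)\psi\rangle|\le\sum_{j\ge1}(D|\alpha|)^j\langle\psi,(\cN+1)\psi\rangle .
\]
This implies \eqref{Hprime}.

Finally, let $\zeta$ be supported in $B_2$. For every gate $\exp(\alpha^kS)$ of $U'$, the functions in $S$ and in $[H_0,S]$ are supported outside $B_2$. These operators therefore commute with $\dG(\zeta)$. So does $V$, which is a multiplication operator. Formula \eqref{telescope} for $U'$ now shows that $H'-H_0$ is bounded on $\mathcal H$ and commutes with $\dG(\zeta)$.
\end{proof}

\section{Overcrowding in the Fermi Sea}\label{sea}

This section proves Proposition \ref{crowd}. We use two published estimates for real smooth solutions $u(x,s)$ of
\begin{equation}\label{elliptic}
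(-\Delta_x-\partial_s^2+W(x))\,u=0\qquad\text{in }\mathbb R^{d+1}.
\end{equation}
Write $\mathbb B_\rho$ for the ball of radius $\rho$ about the origin of $\mathbb R^{d+1}$.

The first is the local H\"older stability of the Cauchy problem; see \cite{LeRo} and \cite[Theorem 1.7]{ARRV}. There are $\delta\in(0,1/24]$, $\sigma\in(0,1)$ and $C$, depending only on $d$ and $W$, such that every solution which is odd in $s$ satisfies
\begin{equation}\label{cauchy}
\|u\|_{L^2(\mathbb B_\delta)}\le C\,\|u\|_{H^1(B_1\times(0,1))}^{1-\sigma}\,\|\partial_su(\cdot,0)\|_{L^2(B_1)}^{\sigma}.
\end{equation}

The second is the quantitative unique continuation theorem of Bourgain and Klein \cite[Theorem 3.2]{BKl}, which is based on \cite{BKe}. Let $\Xi$ be a bounded measurable set at distance at least one from the origin, with $\|u\|_{L^2(\Xi)}>0$. Put $\rho_*=\sup_{y\in\Xi}|y|$. Then, for $0<\delta\le1/24$,
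\begin{equation}\label{UC}
\|u\|_{L^2(\mathbb B_\delta)}^2\ge\Big(\frac{\delta}{\rho_*}\Big)^{C(\rho_*^{4/3}+\log\omega)}\|u\|_{L^2(\Xi)}^2,
\qquad \omega=\frac{\|u\|_{L^2(\mathbb B_{6\rho_*+2})}}{\|u\|_{L^2(\Xi)}},
\end{equation}
where $C$ depends only on $d$ and $\|W\|_\infty$.

\begin{lemma}\label{eigen}
On $\mathbb R^d$, the $M$-th largest eigenvalue of $\mathbf 1_{B_1}P\mathbf 1_{B_1}$ is at least $\exp(-CM^{4/(3d)}\log M)$ for every $M\ge2$.
\end{lemma}

\begin{proof}
It suffices to consider one spin component. Since $h$ is real, we may also work with real functions.

Let $\Theta=[2,\rho+2]^d$ with $\rho\in\mathbb N$, and let $T=P\mathbf 1_\Theta P$. Periodicity and \eqref{kernel} give
\[
\Tr T\ge\rho^d,\qquad \Tr(T-T^2)=\|\mathbf 1_\Theta P\mathbf 1_{\Theta^c}\|_{\mathrm{HS}}^2\le C\rho^{d-1}.
\]
The eigenvalues of $T$ below $1/2$ add up to at most $2\Tr(T-T^2)$. Hence at least $\rho^d-C\rho^{d-1}$ eigenvalues lie in $[1/2,1]$. For some $2\le\rho\le CM^{1/d}$, there is therefore an $M$-dimensional real space $\mathcal V\subset\operatorname{Ran}P$ on which
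\[
\|\mathbf 1_\Theta f\|_2^2\ge\tfrac12\|f\|_2^2 .
\]

Take $f\in\mathcal V$ with $\|f\|_2=1$. Following \cite{LeRo}, add one variable and define
\[
u(\cdot,s)=\frac{\sin(s\sqrt{-h})}{\sqrt{-h}}\,f .
\]
On $\operatorname{Ran}P$ we have $g\le-h\le C$. Thus $u$ is a real smooth solution of \eqref{elliptic}, it is odd in $s$, and $\partial_su(\cdot,0)=f$. Uniformly in $s$,
\[
\|u(\cdot,s)\|_{H^1}+\|\partial_su(\cdot,s)\|_2\le C,\qquad \|u(\cdot,s)-sf\|_2\le C|s|^3 .
\]

Let $\Xi=\Theta\times(0,s_0)$ with a small constant $s_0$. Then $\|u\|_{L^2(\Xi)}\ge c$, and in \eqref{UC} we have $\rho_*\le C\rho$ and $\omega\le C\sqrt\rho$. Combining \eqref{UC} with \eqref{cauchy} gives
\[
\|f\|_{L^2(B_1)}\ge\exp(-C\rho^{4/3}\log\rho).
\]
The operators $P\mathbf 1_{B_1}P$ and $\mathbf 1_{B_1}P\mathbf 1_{B_1}$ have the same nonzero eigenvalues. The lemma now follows from the min-max principle.
\end{proof}

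\begin{proof}[Proof of Proposition \ref{crowd}]
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\mathbf 1_{B_1}P\mathbf 1_{B_1}$ on the torus. By Lemma \ref{CT}, this operator differs in norm from its counterpart on $\mathbb R^d$ by at most $Ce^{-cL}$. For $M\le N=\sqrt L$, the error is negligible compared with the bound in Lemma \ref{eigen}. Hence
\[
\mu_M\ge\exp(-CM^{4/(3d)}\log M).
\]

In the Slater determinant $\Omega$, the variable $\mathfrak n_1$ has generating function
\[
\langle\Omega,y^{\mathfrak n_1}\Omega\rangle=\prod_i(1-\mu_i+\mu_iy).
\]
It is therefore distributed as a sum of independent Bernoulli variables with means $\mu_i$. Consequently $\|\Pi_M\Omega\|^2\ge\mu_1\cdots\mu_M\ge\mu_M^M$, which proves the proposition.
\end{proof}

\appendix
\section{Proof of Lemma \ref{CT}}\label{app}

For $\eta\in\mathbb R^d$, let
\[
h_\eta=e^{\eta\cdot x}he^{-\eta\cdot x}=h+2\eta\cdot\nabla-|\eta|^2 .
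\]
Let $\Gamma_-$ be a bounded contour in $\{\re y\le-g/2\}$ surrounding the negative spectrum of $h$. Let $\Gamma_+$ be the boundary of the sector $|\arg(y-g/2)|\le\pi/4$. On both contours,
\[
\|(h-y)^{-1}\|\le C(1+|y|)^{-1},\qquad \|\nabla(h-y)^{-1}\|\le C(1+|y|)^{-1/2}.
\]
By a Neumann series, the first bound persists for $h_\eta$ when $|\eta|\le\eta_0$ is small. Analytic continuation from imaginary $\eta$ gives
\[
e^{\eta\cdot x}G_\pm(t)e^{-\eta\cdot x}=\frac1{2\pi i}\int_{\Gamma_\pm}e^{\mp ty}(y-h_\eta)^{-1}\,dy ,
\]
where $t>0$ in the case of $G_+$. The right side has norm at most $Ce^{-gt/2}$, for all $t\ge0$ in the case of $G_-$ and for $t\ge1$ in the case of $G_+$. For $0\le t\le1$, write $G_+(t)=e^{-th}-Pe^{-th}$. The conjugates of both terms are uniformly bounded.

Since $W$ is smooth, $(h_\eta+C)^k$ is an isomorphism from $H^{s+2k}$ onto $H^s$, and it commutes with the operators above. This gives the bounds on Sobolev spaces. Inserting powers of $y+C$ in the integral over the bounded contour $\Gamma_-$ gives the smoothing property of $G_-$.

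Choosing $\eta$ of length $\eta_0$ parallel to $z-z'$ yields the spatial decay, with a rate independent of $k$. Finally, periodization intertwines the resolvents on $\mathbb R^d$ and on $\Lambda_L$. Summing over images gives the statement on the torus, after decreasing $c_*$. \qed

\end{document}
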